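\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{open}[thm]{Open problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}

\begin{document}

\title[Radial symmetry on Riemannian models]{Radial symmetry and existence of least energy solutions on Riemannian models with stable geodesic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study least energy solutions of $-\Delta_g u=f(r,u)$ on a Riemannian model of dimension $n\ge2$ with metric $dr^2+\psi(r)^2d\Theta^2$ and $\psi'>0$. Berchio, Ferrero and Vallarino proved that they are axially symmetric. We prove that they are radial when $(\psi')^2-\psi\psi''\le1$ and $|u|$ is not favoured by $f$ at larger $r$, that is, $s\,\partial_rf(r,s)\le0$. In the subcritical case we also prove that they exist, with no decaying weight. The main step is to show that this inequality on $\psi$ holds if and only if the balls centered at the pole are isoperimetric. Without it, both radial symmetry and existence can fail for the Lane--Emden equation, even if the curvature is arbitrarily close to $-1$.
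\end{abstract}

\maketitle

\section{Introduction}

By a Riemannian model of dimension $n\ge2$ we mean a manifold $(M,g)$ with a pole $o$ around which
\begin{equation}\label{metric}
g=dr^2+\psi(r)^2d\Theta^2,\qquad r>0,\ \Theta\in\Sp^{n-1}.
\end{equation}
Here $r=d(x,o)$, $d\Theta^2$ is the round metric, and
\begin{itemize}
\item[$(H)$] $\psi\in C^\infty([0,\infty))$, $\psi>0$ in $(0,\infty)$, $\psi'(0)=1$, and all derivatives of even order of $\psi$, including $\psi$ itself, vanish at $0$.
\end{itemize}
We are interested in least energy solutions of
\begin{equation}\label{equa}
-\Delta_gu=f(r,u),
\end{equation}
either on $M$ or on a ball centered at $o$ with Dirichlet conditions. The basic example is $f=\lambda u+|u|^{p-1}u$.

On the hyperbolic space $\mathbb H^n$, radial symmetry of positive solutions is obtained by moving planes \cite{adg,ms}; see also \cite{ago} for Dirichlet problems. Existence of ground states is proved in \cite{ms}, and on weakly homogeneous spaces in \cite{cmmt}. These methods depend on having many isometries. On general models, radial solutions have been studied in detail \cite{bfg,dms}, but this does not say whether they minimize the energy among all functions.

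The starting point of this work is the paper of Berchio, Ferrero and Vallarino \cite{bfv}. Its main theorem states that least energy solutions on any model are foliated Schwarz symmetric, so that they depend on $r$ and on one angle. Existence is obtained there when the superlinear part of $f$ carries a decaying weight. Two questions are left open \cite[Open problems 3.5 and 3.13]{bfv}. If $f=f(u)$, are least energy solutions radial about some point? If $f=|u|^{p-1}u$ is subcritical, do they exist, and is their energy the least radial energy?

We show that both answers are positive under the assumption
\begin{itemize}
\item[$(S)$] $\psi'>0$ and $(\psi')^2-\psi\psi''\le1$ in $[0,\infty)$,
\end{itemize}
together with a spectral gap for the existence part (Theorems \ref{main} and \ref{exist}, Corollary \ref{LE}). The second inequality in $(S)$ says that the spheres centered at $o$ are stable under volume preserving deformations. It permits curvatures of either sign, and unbounded ones. We also show that both answers are negative in general (Theorem \ref{fail}).

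The positive results come from a solution of the isoperimetric problem on these models. Among models with $\psi'>0$, condition $(S)$ is \emph{equivalent} to the isoperimetric property of centered balls, and to the P\'olya--Szeg\H o inequality (Theorem \ref{iso}). The necessity of $(S)$ for isoperimetry is known \cite{lw,ban}. The closest sufficient conditions known to us are the following.
\begin{itemize}
\item[-] Surfaces of revolution with nonincreasing Gauss curvature are treated in \cite{bc,mhh}; see also \cite{cant}.
\item[-] Guan, Li and Wang \cite{glw} assume $0\le(\psi')^2-\psi\psi''\le1$ and compare centered balls with \emph{star-shaped} domains only.
\item[-] Brendle \cite[Theorem 1.4]{br} classifies closed embedded hypersurfaces of constant mean curvature when $n\ge3$, $\psi'>0$ and the scalar curvature is nonincreasing. This is strictly stronger than $(S)$, see Remark \ref{examples}.
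\item[-] Bray and Morgan \cite{bm} give sufficient conditions modelled on the Schwarzschild space.
\end{itemize}
Muratori and Volzone \cite{mv} prove that the isoperimetry of centered balls implies the P\'olya--Szeg\H o inequality, and that the latter fails unless the scalar curvature is maximal at $o$. They note that the class of models with isoperimetric centered balls is not completely understood; see also \cite{ban}.

Our proof of Theorem \ref{iso} has two steps. Given a centered ball, we lower the curvature inside it to a constant $\kappa$. This does not increase perimeters, and it takes at least as much volume from the ball as from any competitor. Changing the metric to suit each ball is in the spirit of \cite{bm}. The new metric has curvature at most $\kappa$, and in the second step we compare it with the space form. For $\kappa\le0$ this comparison is a case of the generalized Cartan--Hadamard conjecture, proofs of which have appeared in the recent preprints \cite{oai,adnr}. We do not use them. We also need $\kappa>0$, and for models we give an elementary proof that covers all $\kappa$.

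Section \ref{setting} collects notation and geometric formulas, and Section \ref{results} contains the statements. Sections \ref{s:iso}--\ref{s:fail} are devoted to the proofs.

\section{Notation and geometric setting}\label{setting}

\subsection{Notation}
\begin{itemize}
\item[-] We identify $M$ with $\R^n$ through $x=r\Theta$. A dot denotes the Euclidean scalar product, and $e_1,\dots,e_n$ is the canonical basis.
\item[-] $V$, $P$, $\nabla$ and $\cH^m$ denote the Riemannian volume, perimeter, gradient and Hausdorff measures. Integrals without further specification are over $M$ with respect to $V$.
\item[-] $B_R=\{r<R\}$ and $B_\infty=M$. The area of $\Sp^{m-1}$ is $\omega_m$, with $\omega_1=2$.
\item[-] $\lambda_1(M)$ is the bottom of the spectrum of $-\Delta_g$. We set $2^*=2n/(n-2)$ if $n\ge3$ and $2^*=\infty$ if $n=2$.
\item[-] If $V(M)=\infty$ and $0\le u\in L^2(M)$, then $u^*$ is the radial nonincreasing function such that $V(\{u^*>\tau\})=V(\{u>\tau\})$ for all $\tau>0$.
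\end{itemize}

For $e\in\Sp^{n-1}$ the reflection $p_e(x)=x-2(x\cdot e)e$ is an isometry of $M$. The \emph{polarization} $v^e$ of a function $v$ equals $\max\{v,v\circ p_e\}$ where $x\cdot e\ge0$, and $\min\{v,v\circ p_e\}$ elsewhere. If $v$ is a Sobolev function, then at almost every pair $\{x,p_ex\}$ the values of $(v,|\nabla v|)$ are either kept or exchanged. Hence polarization preserves every integral of a function of $r$, $v$ and $|\nabla v|$.

A continuous function $v$ is \emph{foliated Schwarz symmetric} with respect to $\Theta_0\in\Sp^{n-1}$ if it depends only on $r$ and $\sigma=\arccos(\Theta\cdot\Theta_0)$, and is nonincreasing in $\sigma$. Two directions $\Theta\ne\Theta'$ are exchanged by $p_e$ with $e=(\Theta-\Theta')/|\Theta-\Theta'|$. So this property is equivalent to
\begin{equation}\label{fss}
v\ge v\circ p_e\ \text{ in }\{x\cdot e>0\}\qquad\text{whenever }e\cdot\Theta_0>0.
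\end{equation}

\subsection{Geometric setting}
Put
\[
K=-\frac{\psi''}{\psi},\qquad k=\frac{1-(\psi')^2}{\psi^2}.
\]
Both are smooth functions on $M$. The sectional curvature of a plane containing $\partial_r$ is $K$, and for $n\ge3$ that of a plane orthogonal to $\partial_r$ is $k$. Since $k'=2\frac{\psi'}\psi(K-k)$, when $\psi'>0$ we have
\[
(S)\iff K\le k\iff k\text{ is nonincreasing}.
\]

If $\psi'>0$ we may use the coordinates $y=s\Theta$, where $s=\psi(r)<s_\infty:=\sup\psi$. Writing $k(r)=a(s)$, the metric becomes
\begin{equation}\label{ga}
g_a=\frac{ds^2}{1-a(s)s^2}+s^2d\Theta^2=|dy|^2+\frac{a}{1-as^2}(y\cdot dy)^2,
\end{equation}
and $K=a+\frac s2a'$. Conversely, suppose that $a(|y|)$ is smooth on $\R^n$, that $as^2<1$, and that $a$ is a nonpositive constant for large $s$. Then $g_a$ is smooth and complete, so it is a model satisfying $(H)$ and $\psi'>0$. The volume and perimeter of $g_a$ are
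\begin{equation}\label{VP}
V_a(E)=\int_E\frac{dy}{\sqrt{1-as^2}},\qquad
P_a(E)=\int_{\partial^*E}\Big(\nu_s^2+\frac{1-\nu_s^2}{1-as^2}\Big)^{1/2}d\cH^{n-1}_{\rm eucl},
\end{equation}
where $\nu_s$ is the radial component of the Euclidean unit normal. Both are nondecreasing with respect to $a$.

For $\kappa\in\R$ let $\sn$ solve $\sn''+\kappa\sn=0$, $\sn(0)=0$, $\sn'(0)=1$. Let $\cs=\sn'$ and $\tn=\sn/\cs$, so that $\tn'=1+\kappa\tn^2$. Set $T=\pi/(2\sqrt\kappa)$ if $\kappa>0$ and $T=\infty$ otherwise. In the space form of curvature $\kappa$, a ball of radius $t\le T$ has perimeter $\mathcal A(t)=\omega_n\sn^{n-1}t$ and volume $\mathcal V(t)=\int_0^t\mathcal A$. Define $I_\kappa:[0,\infty)\to[0,\infty)$ by
\[
I_\kappa(\mathcal V(t))=\mathcal A(t)\quad(0\le t<T),\qquad I_\kappa=\mathcal A(T)\ \text{ on }[\mathcal V(T),\infty)\ \text{ if }\kappa>0 .
\]
Then $I_\kappa'(\mathcal V(t))=(n-1)/\tn t$. Thus $I_\kappa$ is continuous, nondecreasing and concave. It vanishes at $0$, so it is also subadditive.

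\section{Main results}\label{results}

\subsection{Symmetry of least energy solutions}
Let $\Omega=B_{R_0}$ with $0<R_0\le\infty$, and let $X=H^1_0(\Omega)$. For $R_0=\infty$ this is $H^1(M)$. We assume $f\in C^1([0,\infty)\times\R)$ and use the following conditions:
\begin{itemize}
\item[$(f1)$] $f(r,0)=0$ and $|f'_s(r,s)|\le C(1+W(r)|s|^{p-1})$, where $p\in(1,\infty)$, $p\le2^*-1$, $0\le W\in L^\infty_{\rm loc}([0,\infty))$, and $H^1(M)$ embeds continuously in $L^{p+1}(M;W\,dV)$;
\item[$(f2)$] $f(r,s)s<f'_s(r,s)s^2$ for $r>0$ and $s\ne0$;
\item[$(f3)$] $s\,f'_r(r,s)\le0$ for all $r$ and $s$.
\end{itemize}
The first two are those of \cite{bfv}, except that we do not require $f'_s\ge0$. The third is automatic if $f=f(u)$. With $F(r,s)=\int_0^sf(r,\tau)\,d\tau$, set
\[
\Phi(v)=\frac12\int|\nabla v|^2-\int F(r,v),\qquad
\cN=\{v\in X\setminus\{0\}:\langle\Phi'(v),v\rangle=0\}.
\]
A \emph{least energy solution} of \eqref{equa} in $\Omega$ is a function $u\in\cN$ with $\Phi(u)=c:=\inf_\cN\Phi$.

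\begin{thm}\label{main}
Assume $(H)$, $(f1)$ and $(f2)$, and let $u$ be a least energy solution of \eqref{equa} in $\Omega$. Then $u$ does not vanish in $\Omega$, and the following hold.
\begin{itemize}
\item[(i)] Either $u$ is radial, or $|u|$ is foliated Schwarz symmetric and strictly decreasing in $\sigma$ for every $r\in(0,R_0)$.
\item[(ii)] If also $(S)$ and $(f3)$ hold, then $|u(x)|=U(d(x,x_0))$ for some $x_0\in M$, where $U'<0$ in $(0,R_0)$. Moreover $x_0=o$, except possibly when $\Omega=M$ and $M$ is a Euclidean or hyperbolic space.
\end{itemize}
\end{thm}

Part (i) contains \cite[Theorems 3.2 and 3.4]{bfv} and is only a slight extension of them. Part (ii) is our main symmetry result, and it includes critical growth. Condition $(f3)$ cannot be omitted, as the H\'enon equation in a Euclidean ball shows \cite{ssw}. The geometric input is the next theorem.

\begin{thm}\label{iso}
Assume $(H)$ and $\psi'>0$. The following are equivalent:
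\begin{itemize}
\item[(a)] $(\psi')^2-\psi\psi''\le1$ in $[0,\infty)$;
\item[(b)] $P(E)\ge P(B_R)$ for every $R>0$ and every measurable $E$ with $V(E)=V(B_R)$;
\item[(c)] if $0\le u\in H^1(M)$, then $u^*\in H^1(M)$ and $\int|\nabla u^*|^2\le\int|\nabla u|^2$.
\end{itemize}
If they hold and $k(r)>k(R)$ for all $r<R$, then equality in {\rm(b)} forces $E=B_R$ up to a null set.
\end{thm}

\begin{rem}\label{examples}
Let $\psi'>0$. Since $(1-(\psi')^2+\psi\psi'')'=-\psi^2K'$, condition $(S)$ holds whenever $K$ is nonincreasing. Examples are $\psi=re^{r^2}$, with $K=-6-4r^2$, and $\psi=\tanh r$, with $K=2/\cosh^2r$.

In the variable $s$ the scalar curvature is ${\rm Scal}=(n-1)s^{1-n}(s^na)'$. Hence $(n-1)a(s)=\int_0^1{\rm Scal}(\xi s)\xi^{n-1}d\xi$, and $(S)$ also holds whenever ${\rm Scal}$ is nonincreasing. The converse is false. Take in \eqref{ga} a nonconstant, nonincreasing $a\le0$ which is constant near $0$ and near $\infty$. Then $(S)$ holds. But $s^n(a-a(\infty))$ must decrease somewhere, so ${\rm Scal}$ drops below its final value.
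\end{rem}

\subsection{Existence of least energy solutions}
Here $\Omega=M$, and we assume:
\begin{itemize}
\item[$(f4)$] $f(r,s)=\lambda s+h(r,s)$ with $\lambda<\lambda_1(M)$ and $h(r,0)=0$. Moreover, there are $1<q\le p<2^*-1$ and $\mu>2$ such that, for $s\neq0$,
\[
|h'_s(r,s)|\le C(|s|^{q-1}+|s|^{p-1}),\qquad 0<\mu\int_0^sh(r,\tau)\,d\tau\le h(r,s)s.
\]
\end{itemize}

\begin{thm}\label{exist}
Assume $(H)$, $(S)$ and $(f2)$--$(f4)$. Then $(f1)$ holds with $W\equiv1$, and \eqref{equa} has a least energy solution on $M$.
\end{thm}

In contrast with \cite[Theorem 3.9]{bfv}, $h$ need not decay in $r$, and $n=2$ is allowed. Consider in particular
\begin{equation}\label{lane}
-\Delta_gu=|u|^{p-1}u\quad\text{on }M,\qquad1<p<2^*-1.
\end{equation}
Its least energy solutions are, up to a constant factor, the minimizers of
\[
S_p(M)=\inf_{v\in H^1(M)\setminus\{0\}}\frac{\int|\nabla v|^2}{\big(\int|v|^{p+1}\big)^{2/(p+1)}}.
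\]
Let $S_{p,r}(M)$ be the same infimum over radial functions.

\begin{cor}\label{LE}
Under $(H)$ and $(S)$ we have $S_p(M)=S_{p,r}(M)$. If moreover $k<0$ somewhere, then \eqref{lane} has least energy solutions, and all of them are radial in the sense of Theorem \ref{main}{\rm(ii)}. This applies to every model other than $\R^n$ that satisfies $(S)$ and has nonpositive curvature.
\end{cor}

The next result shows that $(S)$ cannot be replaced by negative curvature, however tightly pinched.

\begin{thm}\label{fail}
Let $n\ge2$, $1<p<2^*-1$ and $\eps\in(0,1)$. There are models $M_1$ and $M_2$ satisfying $(H)$, with all sectional curvatures in $[-1-\eps,-1+\eps]$ and with $0<S_p(M_i)<S_{p,r}(M_i)$, such that:
\begin{itemize}
\item[(i)] on $M_1$, equation \eqref{lane} has least energy solutions, and none of them is radial about any point of $M_1$;
\item[(ii)] on $M_2$, equation \eqref{lane} has no least energy solution.
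\end{itemize}
\end{thm}

\begin{open}
Condition $(S)$ is necessary for the inequalities in Theorem \ref{iso}. We do not claim that it is necessary for radial symmetry when $f$ is fixed. Which models have radial least energy solutions of \eqref{lane} for a given $p$?
\end{open}

\section{Proof of Theorem \ref{iso}}\label{s:iso}

We begin with the comparison with space forms.

\begin{prop}\label{comp}
Assume $(H)$, $\psi'>0$, $K\le\kappa$ and $k\le\kappa$, where $\kappa\in\R$. Then $P(E)\ge I_\kappa(V(E))$ for every bounded set $E$ of finite perimeter.
\end{prop}

The next two lemmas are stated under the same assumptions. Let $\Gamma=\R e_1$, which is a geodesic, and let $t=d(\cdot,\Gamma)$. The group $O(n-1)$ acts on $M$ by isometries fixing $\Gamma$.

\begin{lem}\label{fermi}
The set $\{0<t<T\}$ has global coordinates $(z,t,\omega)\in\R\times(0,T)\times\Sp^{n-2}$ in which $O(n-1)$ acts on the last factor and
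\[
g=dt^2+J(z,t)^2dz^2+\rho(z,t)^2d\omega^2 .
\]
The functions $J$ and $\rho$ are positive and satisfy
\begin{equation}\label{sturm}
\frac{J_t}J\ge-\kappa\tn t,\qquad\frac{\rho_t}\rho\ge\frac1{\tn t},\qquad\rho\ge\sn t .
\end{equation}
\end{lem}

\begin{proof}
The plane $\Pi$ spanned by $e_1,e_2$ has metric $g_\Pi=dr^2+\psi^2d\theta^2$ and Gauss curvature $K$. Let $\Pi^+=\{r>0,\ 0<\theta<\pi\}$. Then $M\setminus\Gamma=\Pi^+\times\Sp^{n-2}$ and $g=g_\Pi+\rho^2d\omega^2$, where $\rho=\psi\sin\theta$. The function $\rho$ is smooth on $\Pi$, and a direct computation gives
\begin{equation}\label{hess}
\nabla^2\rho=-\rho\,(K\,dr^2+k\,\psi^2d\theta^2)\qquad\text{on }\Pi .
\end{equation}

Let $t\mapsto\Lambda(z,t)$ be the unit speed geodesic of $\Pi$ which leaves $ze_1$ orthogonally to $\Gamma$ and enters $\Pi^+$. Then $\partial_z\Lambda=JN$, where $N$ is a unit normal to this geodesic and
\[
J_{tt}+KJ=0,\qquad J(z,0)=1,\qquad J_t(z,0)=0.
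\]
By \eqref{hess}, along the same geodesic
\[
\rho_{tt}+\big(Kr_t^2+k(1-r_t^2)\big)\rho=0,\qquad\rho(z,0)=0,\qquad\rho_t(z,0)=1 .
\]
Both coefficients are at most $\kappa$. By Sturm comparison, $J/\cs$ and $\rho/\sn$ are nondecreasing in $t\in(0,T)$, with initial value $1$. This gives positivity and \eqref{sturm}. In particular $\Lambda$ is a local diffeomorphism from $\R\times(0,T)$ into $\Pi^+$.

We claim that it is injective. Let $z>0$. The geodesic equations give $\psi^2\theta_t=\psi(z)$ and $r_{tt}=\psi\psi'\theta_t^2>0$, and we have $r_t(z,0)=0$. In the orthonormal frame $(\partial_r,\psi^{-1}\partial_\theta)$ we have $\partial_t\Lambda=(r_t,\psi\theta_t)$ and $N=(\psi\theta_t,-r_t)$. Therefore, for $z>0$ and $0<t<T$,
\[
r_t>0,\qquad\theta_t>0,\qquad r_z=J\psi\theta_t>0,\qquad\theta_z=-Jr_t/\psi<0 .
\]
Take distinct points $(z_1,t_1)$ and $(z_2,t_2)$ with $0<z_1\le z_2$. If $t_1\le t_2$, the value of $r$ is strictly larger at the second point. If $t_1>t_2$, the value of $\theta$ is strictly smaller there. So $\Lambda$ is injective on $\{z>0\}$, and by symmetry on $\{z<0\}$. The curve $\Lambda(0,\cdot)$ is the ray $\theta=\pi/2$. Since $\theta_z<0$, the images of $\{z>0\}$ and $\{z<0\}$ lie strictly on opposite sides of it. The claim follows.

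The distance from $x\in\Pi^+$ to $\Gamma$ is the same in $\Pi$ as in $M$. A shortest path is orthogonal to $\Gamma$ and meets it only at its end, so $x=\Lambda(z,d(x,\Gamma))$ for some $z$. By injectivity, $d(\Lambda(z,t),\Gamma)=t$ for $t<T$, and the image of $\Lambda$ is $\Pi^+\cap\{t<T\}$.
\end{proof}

The following argument adapts the classical treatment of bodies of revolution in space forms, which goes back to Schwarz and Schmidt; see \cite{bz}.

\begin{lem}\label{revolution}
Let $D$ be a bounded connected open set with smooth boundary, which is invariant under $O(n-1)$ and meets $\Gamma$. Then $P(D)\ge I_\kappa(V(D))$.
\end{lem}

\begin{proof}
Let $\Sigma=\partial D$, let $\nu$ be its outer normal, and let $\ell=\max_{\overline D}t$. For $0<\xi<\min\{\ell,T\}$, connectedness shows that $D\cap\{t=\xi\}=Z\times\Sp^{n-2}$ with $Z\subset\R$ nonempty. The set $Z$ is open, and it is bounded because $|z|\le r+t$. The two orbits corresponding to $\inf Z$ and $\sup Z$ lie in $\Sigma$. By \eqref{sturm}, $\cH^{n-2}(\Sigma\cap\{t=\xi\})\ge2\omega_{n-1}\sn^{n-2}\xi$. The coarea formula on $\Sigma$ then gives, for every Borel function $b\ge0$,
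\begin{equation}\label{coarea}
\int_{\Sigma\setminus\Gamma}b(t)|\nabla^\Sigma t|\,d\cH^{n-1}\ge2\omega_{n-1}\int_0^{\min\{\ell,T\}}b(\xi)\sn^{n-2}\xi\,d\xi .
\end{equation}
If $\ell\ge T$, then $\kappa>0$, and the choice $b=1$ yields
\[
P(D)\ge2\omega_{n-1}\int_0^T\sn^{n-2}\xi\,d\xi=\omega_n\kappa^{-(n-1)/2}=\max I_\kappa .
\]

Now let $\ell<T$. Put $\alpha(t)=\tn t/\tn\ell$ and $Y=\alpha(t)\nabla t$. The field $Y$ is smooth in $\{t<T\}$, because $t^2$ is smooth there and $\tn$ is odd. By \eqref{sturm},
\[
\tn\ell\ \operatorname{div}Y=1+\kappa\tn^2t+\tn t\,\Big(\frac{J_t}J+(n-2)\frac{\rho_t}\rho\Big)\ge n-1 .
\]
On $\Sigma\setminus\Gamma$ we have $\langle\nabla t,\nu\rangle^2+|\nabla^\Sigma t|^2=1$ and $0\le\alpha\le1$. Hence
\begin{equation}\label{cs}
1\ge\langle Y,\nu\rangle+\sqrt{1-\alpha^2}\,|\nabla^\Sigma t| .
\end{equation}
We integrate over $\Sigma$ and use the divergence theorem and \eqref{coarea}:
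\begin{equation}\label{linear}
P(D)\ge\frac{n-1}{\tn\ell}\,V(D)+Q,\qquad Q:=2\omega_{n-1}\int_0^\ell\sqrt{1-\alpha(\xi)^2}\,\sn^{n-2}\xi\,d\xi .
\end{equation}

To evaluate $Q$, repeat the computation in the space form of curvature $\kappa$, for a ball of radius $\ell$ centered on a geodesic $\Gamma$. There $J=\cs t$ and $\rho=\sn t$, and each level of $t$ meets the boundary in exactly two orbits. Also $\langle\nabla t,\nu\rangle=\tn t/\tn\ell$, by the trigonometry of a right triangle with hypotenuse $\ell$ and leg $t$. So every step above is an equality, and $Q=\mathcal A(\ell)-\frac{n-1}{\tn\ell}\mathcal V(\ell)$. Thus the right-hand side of \eqref{linear} is the tangent line to $I_\kappa$ at $\mathcal V(\ell)$, evaluated at $V(D)$. The concavity of $I_\kappa$ concludes the proof.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{comp}.}
We claim that every compactly supported Lipschitz function $u\ge0$ satisfies
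\begin{equation}\label{func}
\int|\nabla u|\ge\mathcal J(u):=\int_0^\infty I_\kappa\big(V(\{u>\tau\})\big)\,d\tau .
\end{equation}
By Fatou's lemma, $\mathcal J$ is lower semicontinuous under $L^1$ convergence. There are $u_j\in C_c^\infty(M)$ with $u_j\to\chi_E$ in $L^1$ and $\int|\nabla u_j|\to P(E)$ \cite[Proposition 1.4]{mppp}. So \eqref{func}, applied to $|u_j|$, proves the proposition.

Suppose first that $u$ is smooth and foliated Schwarz symmetric with respect to $e_1$. By Sard's theorem, for almost every $\tau>0$ the set $\{u>\tau\}$ has finitely many components, with disjoint smooth boundaries. Each component meets $\Gamma$, since $u$ does not decrease as $\sigma$ decreases to $0$. Each is therefore invariant under $O(n-1)$. Lemma \ref{revolution}, subadditivity and the coarea formula give \eqref{func}.

Next let $u$ be Lipschitz and foliated Schwarz symmetric with respect to $e_1$. Let $u_\delta=u*\eta_\delta$ be its Euclidean convolution in the variable $x$ with a radial nonincreasing mollifier. If $e\cdot e_1>0$ and $x\cdot e>0$, then
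\[
u_\delta(x)-u_\delta(p_ex)=\int_{\{y\cdot e>0\}}\big(u(y)-u(p_ey)\big)\big(\eta_\delta(x-y)-\eta_\delta(x-p_ey)\big)\,dy\ge0 .
\]
So $u_\delta$ satisfies \eqref{fss}. Since $u_\delta\to u$ in $W^{1,1}$, inequality \eqref{func} passes to the limit.

For general $u$, supported in a ball $B_L$, we use the compactness argument of Baernstein and Taylor \cite{bt}. Consider the functions $v\ge0$ which vanish outside $B_L$, are equimeasurable with $u$, and satisfy ${\rm Lip}(v)\le{\rm Lip}(u)$ and $\int|\nabla v|\le\int|\nabla u|$. They form a class which is compact under uniform convergence and invariant under polarization. Let $v$ maximize $\int v\,(x\cdot e_1)$ in this class. We have
\[
\int(v^e-v)\,(x\cdot e_1)=2(e\cdot e_1)\int_{\{x\cdot e>0\}}(v^e-v)\,(x\cdot e)\,dV,
\]
and the last integrand is nonnegative. Hence $v^e=v$ whenever $e\cdot e_1>0$, which is \eqref{fss}. By the previous case, $\int|\nabla u|\ge\int|\nabla v|\ge\mathcal J(v)=\mathcal J(u)$. \qed

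\medskip
We also need the classical passage from isoperimetry to the P\'olya--Szeg\H o inequality \cite{tal,mv}. We keep the remainder terms, which also govern the equality case in \cite{brz}.

\begin{lem}\label{ps}
Assume $(H)$, $\psi'>0$ and property {\rm(b)} of Theorem \ref{iso}. Let $0\le u\in H^1(M)$ and write $u^*=U(r)$. Define $\gamma(\tau)=|U'(r)|$ if $\tau=U(r)$ for some $r>0$ at which $U'$ exists and is nonzero, and $\gamma(\tau)=0$ otherwise. Put
\[
\mathcal D(\tau)=P(\{u>\tau\})-P(\{u^*>\tau\})\ge0.
\]
Then $u^*\in H^1(M)$ and
\begin{equation}\label{remainder}
\int|\nabla u^*|^2+\int\big(|\nabla u|-\gamma(u)\big)^2+2\int_0^\infty\gamma(\tau)\mathcal D(\tau)\,d\tau\le\int|\nabla u|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $0<r_1<r_2$. The set $A=\{U(r_2)<u<U(r_1)\}$ has volume at most $V(B_{r_2}\setminus B_{r_1})$. By the coarea formula, (b) and the monotonicity of $\psi$,
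\[
P(B_{r_1})\big(U(r_1)-U(r_2)\big)\le\int_{U(r_2)}^{U(r_1)}P(\{u>\tau\})\,d\tau=\int_A|\nabla u|\,dV .
\]
Disjoint intervals give disjoint sets $A$. So $U$ is locally absolutely continuous in $(0,\infty)$, and $|\nabla u^*|=\gamma(u^*)$ almost everywhere.

Let $\gamma_j(\tau)=\gamma(\tau)$ if $\tau\ge1/j$ and $\gamma(\tau)\le j$, and $\gamma_j(\tau)=0$ otherwise. Equimeasurability and the coarea formula give
\begin{gather*}
\int\gamma_j(u)^2=\int\gamma_j(u^*)^2=\int_0^\infty\gamma_j(\tau)P(\{u^*>\tau\})\,d\tau<\infty,\\
\int\gamma_j(u)|\nabla u|=\int_0^\infty\gamma_j(\tau)P(\{u>\tau\})\,d\tau .
\end{gather*}
Expanding the square, we find
\[
\int\gamma_j(u^*)^2+\int\big(|\nabla u|-\gamma_j(u)\big)^2+2\int_0^\infty\gamma_j\mathcal D\,d\tau=\int|\nabla u|^2 .
\]
Fatou's lemma yields \eqref{remainder}. Finally $u^*\in H^1(M)$, because $\{o\}$ has zero capacity.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{iso}.}
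\emph{{\rm(a)} implies {\rm(b)}.} We use the coordinates \eqref{ga}, in which $a$ is nonincreasing. Fix $R>0$ and put
\[
s_0=\psi(R),\qquad\kappa=a(s_0),\qquad\tilde a=\min\{a,\kappa\}.
\]
Thus $\tilde a=\kappa$ in $B_R$ and $\tilde a=a$ outside $B_R$. We claim that every set $E$ of finite volume and finite perimeter satisfies
\begin{equation}\label{key}
P(E)\ge I_\kappa\big(V_{\tilde a}(E)\big).
\end{equation}

Suppose first that $E\subset\{s<s_1\}$ with $s_1<s_\infty$. Choose $s_2\in(s_1,s_\infty)$ and a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,s_1]$ and $\eta=1$ on $[s_2,\infty)$. Define
\[
\hat a=(1-\eta)a+\eta\min\{0,a(s_2)\}\qquad\text{on }[0,\infty).
\]
This function is nonincreasing and satisfies $\hat as^2<1$. It agrees with $a$ on $[0,s_1]$ and is a nonpositive constant on $[s_2,\infty)$.

Let $\zeta_j$ be mollifications of the concave function $\xi\mapsto\min\{\xi,\kappa\}$ by even kernels. They are nondecreasing, lie below this function, and converge to it uniformly. Put $a_j=\zeta_j\circ\hat a$. Then $g_{a_j}$ is a model with $\psi'>0$. Its curvature functions $a_j$ and $a_j+\frac s2a_j'$ are both at most $\kappa$. Since $a_j\le a$ on $[0,s_1]$, formula \eqref{VP} and Proposition \ref{comp} give
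\[
P(E)\ge P_{a_j}(E)\ge I_\kappa\big(V_{a_j}(E)\big).
\]
Letting $j\to\infty$ we obtain \eqref{key} for bounded sets.

If $E$ is unbounded, then $P(E\cap B_L)\le P(E)+\cH^{n-1}(E\cap\partial B_L)$ for almost every $L$. The last term is an integrable function of $L$, so it tends to $0$ along a sequence $L\to\infty$. Hence \eqref{key} holds in general.

Now let $V(E)=V(B_R)$ and $P(E)<\infty$. The function
\[
m=(1-as^2)^{-1/2}-(1-\tilde as^2)^{-1/2}
\]
is nonnegative and vanishes outside $B_R$. Therefore
\begin{equation}\label{gain}
V_{\tilde a}(E)=V(B_R)-\int_{E\cap B_R}m\,dy=V_{\tilde a}(B_R)+\int_{B_R\setminus E}m\,dy .
\end{equation}
Since $\kappa s_0^2<1$, we have $s_0=\sn t_0$ for some $t_0<T$. With the metric $g_{\tilde a}$, the set $B_R$ is a ball of radius $t_0$ in the space form of curvature $\kappa$. So $V_{\tilde a}(B_R)=\mathcal V(t_0)$, and \eqref{key} and \eqref{gain} give
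\[
P(E)\ge I_\kappa(\mathcal V(t_0))=\omega_ns_0^{n-1}=P(B_R).
\]

The function $I_\kappa$ is strictly increasing near $\mathcal V(t_0)$. So equality forces $\int_{B_R\setminus E}m\,dy=0$. If $k(r)>k(R)$ for all $r<R$, then $m>0$ almost everywhere in $B_R$. Hence $B_R\setminus E$ is null, and so is $E\setminus B_R$, because the volumes agree. This proves the last assertion of the theorem.

\emph{{\rm(b)} implies {\rm(c)}.} This is contained in Lemma \ref{ps}.

\emph{{\rm(c)} implies {\rm(a)}.} Let $E$ be a smooth bounded open set with $V(E)=V(B_R)$. Put $u=\max\{0,1-d(\cdot,E)/\delta\}$ and $v_\delta=V(\{0<u<1\})$. Then $v_\delta/\delta\to P(E)$ as $\delta\to0$. The function $u^*$ equals $1$ in $B_R$ and has compact support, and its gradient vanishes outside a set of volume $v_\delta$. As $\psi$ is increasing,
\[
P(B_R)^2\le\Big(\int|\nabla u^*|\Big)^2\le v_\delta\int|\nabla u^*|^2\le v_\delta\int|\nabla u|^2\le\frac{v_\delta^2}{\delta^2}.
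\]
So $B_R$ minimizes perimeter among smooth bounded sets of its volume. As in \cite{lw,ban}, the second variation of area then gives
\[
\int_{\partial B_R}\Big(|\nabla^{\partial B_R}\varphi|^2-(n-1)\Big[\frac{(\psi')^2}{\psi^2}-\frac{\psi''}\psi\Big]\varphi^2\Big)\,d\cH^{n-1}\ge0
\]
for all smooth $\varphi$ with zero mean. The function $\varphi=\Theta\cdot e_1$ is an eigenfunction on $\partial B_R$ with eigenvalue $(n-1)/\psi(R)^2$, and this choice gives (a). \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

Throughout this section $(H)$, $(f1)$ and $(f2)$ hold. We recall some standard facts on the Nehari manifold; see \cite{sw,bfv}. For $v\in X\setminus\{0\}$ and $t>0$ let
\[
\beta_v(t)=\frac1t\frac d{dt}\Phi(tv)=\int|\nabla v|^2-\int\frac{f(r,tv)}t\,v .
\]
By $(f2)$, $\beta_v'<0$. Moreover $tv\in\cN$ if and only if $\beta_v(t)=0$. Consequently, if $v\in\cN$, then
\begin{equation}\label{fiber}
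\Phi(v)>0,\qquad\Phi(tv)<\Phi(v)\ \text{ for }0<t\ne1,\qquad\lim_{t\to\infty}\Phi(tv)=-\infty .
\end{equation}

\begin{lem}\label{regular}
A least energy solution $u$ solves \eqref{equa}, belongs to $C^2(\Omega)$, and does not vanish in $\Omega$. If $R_0<\infty$, it is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$.
\end{lem}

\begin{proof}
We argue as in \cite[Lemma 4.1]{bfv}. Since $\beta_u'(1)\ne0$, the Lagrange multiplier rule applies and the multiplier is zero. So $u$ is a weak solution. Regularity follows from the Brezis--Kato estimate \cite{bk} and standard elliptic theory. If $u$ changed sign, both $\max\{u,0\}$ and $\min\{u,0\}$ would lie in $\cN$. Then $c\ge2c$, which contradicts $c=\Phi(u)>0$. Finally $f(r,u)/u$ is locally bounded, so the strong maximum principle applies.
\end{proof}

Replacing $f(r,s)$ by $-f(r,-s)$ preserves all our assumptions. We may therefore consider only positive solutions.

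\begin{lem}\label{lower}
Assume also $(S)$ and $(f3)$. If $0\le v\in X$, then $v^*\in X$ and
\[
\int|\nabla v^*|^2\le\int|\nabla v|^2,\qquad\int F(r,v^*)\ge\int F(r,v).
\]
\end{lem}

\begin{proof}
The first inequality is Theorem \ref{iso}(c), and $v^*\in X$ because $v^*$ vanishes outside $\Omega$. For the second, write
\[
\int F(r,v)=\int_0^\infty\int_{\{v>\tau\}}f(r,\tau)\,dV\,d\tau .
\]
The function $f(\cdot,\tau)$ is nonincreasing. So the inner integral does not decrease when $\{v>\tau\}$ is replaced by the centered ball of the same volume.
\end{proof}

\begin{lem}\label{star}
Assume also $(S)$ and $(f3)$, and let $u>0$ be a least energy solution. Then $u^*=U(r)$ is a least energy solution, $\int|\nabla u^*|^2=\int|\nabla u|^2$, and $U'<0$ in $(0,R_0)$.
\end{lem}

\begin{proof}
Testing the equation with $v^2/u$ gives
\[
\int|\nabla v|^2\ge\int_\Omega\frac{f(r,u)}u\,v^2\,dV
\]
for $v\in C_c^\infty(\Omega)$. By $(f1)$, H\"older's inequality and density, this holds for all $v\in X$. Take $v=u^*$ and use $(f2)$:
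\[
\beta_{u^*}(0^+)=\int|\nabla u^*|^2-\int f'_s(r,0)(u^*)^2\ge\int_\Omega\Big(\frac{f(r,u)}u-f'_s(r,0)\Big)(u^*)^2\,dV>0 .
\]
On the other hand, Lemma \ref{lower} and \eqref{fiber} give $\Phi(tu^*)\le\Phi(tu)\to-\infty$. So $\beta_{u^*}$ vanishes at some $t_*>0$, and
\[
c\le\Phi(t_*u^*)\le\Phi(t_*u)\le\Phi(u)=c .
\]
By \eqref{fiber}, $t_*=1$. Hence $u^*$ is a least energy solution, and both inequalities of Lemma \ref{lower} are equalities.

By Lemma \ref{regular}, $U>0$ solves $U''+(n-1)\frac{\psi'}\psi U'+f(r,U)=0$, so $U\in C^3(0,R_0)$. The function $w=U'\le0$ satisfies
\[
w''+(n-1)\frac{\psi'}\psi w'+\Big[(n-1)\Big(\frac{\psi'}\psi\Big)'+f'_s(r,U)\Big]w=-f'_r(r,U)\ge0 .
\]
By the strong maximum principle, either $w<0$ or $w\equiv0$. The second case is impossible, because $U(r)\to0$ as $r\to R_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $u>0$ be a least energy solution.

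(i) We use polarization as in \cite{bww,bfv}. For $e\in\Sp^{n-1}$, the function $u^e$ is again a least energy solution. In the connected set $\Omega_e=\Omega\cap\{x\cdot e>0\}$, the difference $u^e-u$ is nonnegative and solves a linear equation with a locally bounded potential. So it is either positive or identically zero there. Applying this to $e$ and to $-e$, we see that in $\Omega_e$ the function $u-u\circ p_e$ is positive, negative or identically zero.

Fix $r_1\in(0,R_0)$ and let $b=\int_{\Sp^{n-1}}u(r_1,\Theta)\,\Theta\,d\Theta$. Then
\[
b\cdot e=\int_{\{\Theta\cdot e>0\}}(u-u\circ p_e)(r_1,\Theta)\,(\Theta\cdot e)\,d\Theta ,
\]
so $u-u\circ p_e$ has the sign of $b\cdot e$ throughout $\Omega_e$. Choosing $e$ in the direction of $\Theta-\Theta'$, we find that $u(r,\Theta)-u(r,\Theta')$ has the sign of $b\cdot(\Theta-\Theta')$ for all $r\in(0,R_0)$. If $b=0$, then $u$ is radial. Otherwise the second alternative holds with $\Theta_0=b/|b|$.

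(ii) By Lemma \ref{star}, $U$ is a decreasing bijection from $[0,R_0)$ onto $(0,U(0)]$, and $\sup u=U(0)$. The function $\gamma$ of Lemma \ref{ps} equals $|U'\circ U^{-1}|>0$ on $(0,U(0))$. Since $u$ and $u^*$ have the same Dirichlet integral, \eqref{remainder} gives
\begin{equation}\label{equality}
|\nabla u|=\gamma(u)\ \text{ a.e. in }M,\qquad\mathcal D=0\ \text{ a.e. in }(0,U(0)).
\end{equation}
Define $\phi=U^{-1}\circ u$ in $\Omega$, and $\phi=R_0$ outside $\Omega$ if $R_0<\infty$. This function is continuous on $M$. In the open set $\{0<\phi<R_0\}$ it is $C^1$, and $|\nabla\phi|=1$ by \eqref{equality}. Hence $\phi$ is $1$-Lipschitz on $M$. By equimeasurability,
\begin{equation}\label{vol}
V(\{\phi<R\})=V(B_R)\qquad\text{for }0<R<R_0 .
\end{equation}
In particular $\inf\phi=0$. We make two observations.

(A) \emph{If $\phi(o)=0$, then $u=U(r)$.} Indeed $\phi\le r$, so $B_R\subset\{\phi<R\}$ for all $R$. Suppose that $\phi(x)<R<r(x)$ for some $x\in\Omega$. Then $\{\phi<R\}$ also contains a neighborhood of $x$, contradicting \eqref{vol}.

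(B) \emph{If $\phi\ge R$ outside $B_R$ for some finite $R>0$, then $\phi(o)=0$.} Indeed, for $x\in B_R$ we have $\phi(x)\ge R-d(x,\partial B_R)=r(x)$. So every minimizing sequence of $\phi$ converges to $o$.

If $R_0<\infty$, we apply (B) with $R=R_0$ and then (A), and the proof is complete.

Let $R_0=\infty$, and suppose that $k$ is not constant. The set $\{k'<0\}$ is open and nonempty. By \eqref{equality} it contains a radius $R$ with $\mathcal D(U(R))=0$. Since $k(r)>k(R)$ for all $r<R$, Theorem \ref{iso} shows that the open set $\{\phi<R\}=\{u>U(R)\}$ coincides with $B_R$ up to a null set. It is therefore contained in $B_R$. Again (B) and (A) apply.

Finally let $R_0=\infty$ and $k\equiv\kappa$. Then $\psi=\sn$, and $\psi'>0$ forces $\kappa\le0$. So $M$ is a Euclidean or hyperbolic space. Take points $x_j$ with $\phi(x_j)\to0$. The ball of center $x_j$ and radius $1-\phi(x_j)$ lies in $\{\phi<1\}$. By homogeneity and \eqref{vol}, for large $j$ it fills more than half of the volume of this set. Any two such balls intersect, so $(x_j)$ is bounded and $\phi(x_0)=0$ for some $x_0$. Balls centered at $x_0$ have the same volumes as those centered at $o$. The argument in (A) thus gives $u=U(d(\cdot,x_0))$. \qed

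\section{Proof of Theorem \ref{exist} and Corollary \ref{LE}}\label{s:exist}

\begin{lem}\label{embed}
Assume $(H)$ and $(S)$, and let $2<m<2^*$. Then $H^1(M)$ embeds continuously in $L^m(M)$. Every bounded sequence of nonnegative, radial, nonincreasing functions in $H^1(M)$ is precompact in $L^m(M)$.
\end{lem}

\begin{proof}
A nonnegative, radial, nonincreasing function $w$ satisfies $w(r)\le\|w\|_2V(B_r)^{-1/2}$. Hence
\[
\int_{M\setminus B_L}w^m\,dV\le\|w\|_2^m\,V(B_L)^{1-m/2}.
\]
We have $V(B_L)\to\infty$ as $L\to\infty$. Combining this with the Sobolev and Rellich theorems in $B_L$, we get $\|w\|_m\le C\|w\|_{H^1}$ and the compactness statement. For general $v$, Theorem \ref{iso}(c) gives $\|v\|_m=\||v|^*\|_m\le C\|v\|_{H^1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exist}.}
Lemma \ref{embed} and $(f4)$ give $(f1)$ with $W\equiv1$. Since $\lambda<\lambda_1(M)$, the formula $\|v\|^2=\int(|\nabla v|^2-\lambda v^2)$ defines an equivalent norm on $H^1(M)$. Let $G(r,s)=\int_0^sh(r,\tau)\,d\tau$.

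For $v\ne0$ we have $\beta_v(0^+)=\|v\|^2>0$. By $(f4)$ we also have $\Phi(tv)\le\frac{t^2}2\|v\|^2-t^\mu\int G(r,v)$ for $t\ge1$. So there is a unique $t_v>0$ with $t_vv\in\cN$, and $t\mapsto\Phi(tv)$ increases on $[0,t_v]$. For $v\in\cN$,
\begin{equation}\label{bounds}
\Phi(v)\ge\Big(\frac12-\frac1\mu\Big)\|v\|^2,\qquad
\|v\|^2=\int h(r,v)v\le C\big(\|v\|_{q+1}^{q+1}+\|v\|_{p+1}^{p+1}\big).
\end{equation}
By Lemma \ref{embed}, $\|v\|$ is bounded away from $0$ on $\cN$.

Suppose that $v\in\cN$ changes sign. Let $v_1,v_2$ be the functions $\max\{v,0\}$ and $\min\{v,0\}$, ordered so that $t_{v_1}\le t_{v_2}$. Then
\[
\Phi(v)\ge\Phi(t_{v_1}v)=\Phi(t_{v_1}v_1)+\Phi(t_{v_1}v_2)\ge\Phi(t_{v_1}v_1).
\]
So there is a minimizing sequence $(u_j)\subset\cN$ of functions of one sign. Passing to a subsequence and replacing $f$ by $-f(r,-s)$ if needed, we may assume $u_j\ge0$. Let $w_j=t_ju_j^*\in\cN$, where $t_j=t_{u_j^*}$. Lemma \ref{lower} and \eqref{fiber} give $\Phi(w_j)\le\Phi(t_ju_j)\le\Phi(u_j)$. Hence $(w_j)$ is also minimizing, and it is bounded by \eqref{bounds}.

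By Lemma \ref{embed}, a subsequence converges to some $w$, weakly in $H^1(M)$ and strongly in $L^{q+1}(M)\cap L^{p+1}(M)$. By \eqref{bounds}, $w\ne0$. Weak lower semicontinuity of the norm and \eqref{fiber} now yield
\[
c\le\Phi(t_ww)\le\liminf_j\Phi(t_ww_j)\le\liminf_j\Phi(w_j)=c .
\]
Thus $t_ww$ is a least energy solution. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{LE}.}
The equality $S_p=S_{p,r}$ follows from Theorem \ref{iso}(c). Suppose that $k(r_1)<0$. Then $(\psi'/\psi)^2\ge-k(r_1)$ for $r\ge r_1$, so $\liminf_{r\to\infty}\psi'/\psi>0$. This implies $\lambda_1(M)>0$ \cite[Lemma 4.1]{bfg}, and Theorems \ref{exist} and \ref{main} apply with $\lambda=0$. If the curvature is nonpositive, then $\psi'\ge1$ and $k\le0$, and $k\equiv0$ only for $M=\R^n$. \qed

\section{Proof of Theorem \ref{fail}}\label{s:fail}

Let $g_0$ be the metric of $\mathbb H^n$ and let $\varrho$ be the hyperbolic distance from $o$. In this section gradients, Laplacians and integrals refer to $g_0$ unless otherwise stated.

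For a smooth bounded radial function $w$, the metric $e^{2w}g_0$ defines a model $M_w$ satisfying $(H)$, with $dr=e^wd\varrho$ and $\psi=e^w\sinh\varrho$. If the $C^2$ norm of $w$ is small, its sectional curvatures lie in $[-1-\eps,-1+\eps]$. The space $H^1(M_w)$ is $H^1(\mathbb H^n)$, and the quotient defining $S_p(M_w)$ is
\[
Q_w(v)=\frac{\int e^{(n-2)w}|\nabla v|^2}{\big(\int e^{nw}|v|^{p+1}\big)^{2/(p+1)}} .
\]
Put $S_0=S_p(\mathbb H^n)>0$. Then $S_p(M_w)>0$, since $w$ is bounded. For a constant $\delta$ we have
\[
Q_\delta=e^{-\vartheta\delta}Q_0,\qquad\vartheta:=\frac{2n}{p+1}-(n-2)>0 .
\]

A radial function $v\in H^1(\mathbb H^n)$ satisfies $v(\varrho)^2\le\omega_n^{-1}\|\nabla v\|_2^2\int_\varrho^\infty\sinh^{1-n}\xi\,d\xi$. Together with $\lambda_1(\mathbb H^n)>0$, this gives
\begin{equation}\label{tail}
\int_{\{\varrho>L\}}|v|^{p+1}\le\epsilon_L\|\nabla v\|_2^{p+1},\qquad\text{where }\epsilon_L\to0\text{ as }L\to\infty .
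\end{equation}
By \eqref{tail} and Rellich's theorem, $S_{p,r}(M_w)$ is always attained.

\medskip
\noindent\textbf{Proof of (i).}
Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. For $L\ge2$ let
\[
w=\delta\,\eta(\varrho-L)\,\eta(3L-\varrho).
\]
The $C^2$ norm of $w$ is at most $C\delta$, with $C$ independent of $L$. We fix $\delta>0$ so small that the curvature bounds hold for every $L$.

We have $w=\delta$ on the annulus $\{L+1<\varrho<3L-1\}$. Any function in $C_c^\infty(\mathbb H^n)$ can be moved into this annulus by an isometry once $L$ is large. Hence
\[
\limsup_{L\to\infty}S_p(M_w)\le e^{-\vartheta\delta}S_0<S_0 .
\]
On the other hand, let $v$ be radial with $\|\nabla v\|_2=1$. The numerator of $Q_w(v)$ is at least $1$. By \eqref{tail}, $\int e^{nw}|v|^{p+1}\le S_0^{-(p+1)/2}+e^{n\delta}\epsilon_L$. Hence $\liminf_{L\to\infty}S_{p,r}(M_w)\ge S_0$. We fix $L$ so large that $M_1:=M_w$ satisfies
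\[
S_1:=S_p(M_1)<\min\{S_0,S_{p,r}(M_1)\}.
\]

We show that $S_1$ is attained. Let $(v_j)$ be a minimizing sequence with $\int e^{nw}|v_j|^{p+1}=1$, converging to $v$ weakly in $H^1$ and almost everywhere. Put $m=\int e^{nw}|v|^{p+1}\in[0,1]$. By the Brezis--Lieb lemma \cite{bl}, $\int e^{nw}|v_j-v|^{p+1}\to1-m$. Since $w$ has compact support, Rellich's theorem gives also $\int|v_j-v|^{p+1}\to1-m$. Splitting the Dirichlet integral and using $w\ge0$, we obtain
\[
S_1\ge S_1m^{2/(p+1)}+S_0(1-m)^{2/(p+1)}\ge S_1m+S_0(1-m).
\]
As $S_1<S_0$, this forces $m=1$. So $v$ is a minimizer.

Let $u$ be any least energy solution on $M_1$. It is not radial about $o$, because $S_1<S_{p,r}(M_1)$. Suppose that $u=U(d)$, where $d$ is the distance in $M_1$ from a point $x_0$ with $r(x_0)=r_0>0$. The curvature is negative, so $d$ is smooth away from $x_0$, and
\[
U''+U'\Delta_gd+|U|^{p-1}U=0 .
\]
Since $U$ has no zeros, $U'$ cannot vanish on an interval. By continuity, $\Delta_gd$ is a function of $d$ alone, say $\Delta_gd=(n-1)y(d)$.

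Consider the two geodesic rays that leave $x_0$ along the line through $o$. At distance $d$ from $x_0$, all planes containing the ray have the same curvature, namely $K(r_0+d)$ for one ray and $K(|r_0-d|)$ for the other. So along each ray the Hessian of $d$ equals $y$ times the identity on the normal space. The Riccati equation gives
\[
K(r_0+d)=-y'(d)-y(d)^2=K(|r_0-d|)\qquad\text{for all }d>0 .
\]
Hence $K$ is $2r_0$-periodic on $[0,\infty)$. This is impossible, since $K=-1$ for large $r$ and $K=-e^{-2\delta}$ on the annulus. \qed

\medskip
\noindent\textbf{Proof of (ii).}
Take $w=-\delta/\cosh\varrho$, with $\delta>0$ small enough for the curvature bounds, and let $M_2=M_w$. Then
\[
w<0,\qquad\Delta w=\delta\,\frac{n-2\tanh^2\varrho}{\cosh\varrho}\ge0 .
\]
Given $v\in H^1(\mathbb H^n)\setminus\{0\}$, put $\tilde v=e^{(n-2)w/2}v$. An integration by parts gives
\[
\int e^{(n-2)w}|\nabla v|^2=\int|\nabla\tilde v|^2+\int\Big(\frac{n-2}2\Delta w+\frac{(n-2)^2}4|\nabla w|^2\Big)\tilde v^2\ge\int|\nabla\tilde v|^2 .
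\]
Moreover
\[
\int e^{nw}|v|^{p+1}=\int e^{(p+1)\vartheta w/2}|\tilde v|^{p+1}<\int|\tilde v|^{p+1}.
\]
Thus $Q_w(v)>Q_0(\tilde v)\ge S_0$ for every $v\ne0$. Since $w\to0$ at infinity, moving compactly supported test functions to infinity shows that $S_p(M_2)\le S_0$. So $S_p(M_2)=S_0$, and this infimum is not attained. The radial infimum is attained, and therefore $S_p(M_2)<S_{p,r}(M_2)$. \qed

\end{document}
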